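\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\title{Counting Hamiltonian Cycles Below the Dirac Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0\le\ell<k-1$. We prove that a $k$-graph with minimum co-degree $\delta n$, where $\delta>1/(k-\ell)$, either has no Hamiltonian $\ell$-cycle or has, up to a subexponential factor, at least as many as are expected in a random $k$-graph with edge-probability $\delta$. The same holds for relative minimum $d$-degree $\delta>(k-d)/(k-\ell)$. Ferber, Hardiman and Mond obtained this count for co-degree $\delta n$ with $\delta>1/2$. When $k-\ell\ge3$ divides $k$, our range extends well below the threshold for Hamiltonicity. We also show that for $\ell\ge k/2$, the co-degree condition in their theorem, and in its extension to tight cycles by Joos and Xie, can be weakened to an $\ell$-degree condition.
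\end{abstract}

\section{Introduction}

Dirac \cite{Dirac} proved that a graph on $n\ge3$ vertices is Hamiltonian once its minimum degree reaches $n/2$. Such a graph has at least $c^nn!$ Hamiltonian cycles, as S\'ark\"ozy, Selkow and Szemer\'edi \cite{SSS} showed. The random graph with edge-probability $\delta$ has minimum degree about $\delta n$ and is expected to have $(1-o(1))^nn!\delta^n$ Hamiltonian cycles. Cuckler and Kahn \cite{CK} proved that no graph of minimum degree $\delta n\ge n/2$ has substantially fewer.

We study the same problem in $k$-uniform hypergraphs, or $k$-graphs. Let $0\le\ell<k$, and let $k-\ell$ divide $n$. A \emph{Hamiltonian $\ell$-cycle} is obtained by arranging all $n$ vertices in a circle so that the intervals of length $k$ starting at every $(k-\ell)$-th vertex are edges. It is \emph{tight} if $\ell=k-1$. The \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a set of $d$ vertices, and $\delta_{k-1}(H)$ is the \emph{minimum co-degree}. The co-degree that forces a Hamiltonian $\ell$-cycle is asymptotically $n/2$ if $k-\ell$ divides $k$ \cite{RRS,MR}, and $n/(\lceil k/(k-\ell)\rceil(k-\ell))$ otherwise \cite{KMO}.

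Let $\Psi_k(n,\ell)$ count the Hamiltonian $\ell$-cycles of the complete $k$-graph. The random $k$-graph suggests the lower bound
\begin{equation}\label{eq:random}
(1-o(1))^n\cdot\Psi_k(n,\ell)\cdot\delta^{\frac n{k-\ell}}.
\end{equation}
For co-degree $\delta n$ with $\delta>1/2$, this bound was proved by Ferber, Krivelevich and Sudakov \cite{FKS} for $\ell<k/2$, by Ferber, Hardiman and Mond \cite{FHM} for $\ell<k-1$, and recently by Joos and Xie \cite{JX} for tight cycles. Bounds that lose an exponential factor appear in \cite{GGJKO} and, under weaker degree conditions, in \cite{MP,KMP}. For perfect matchings, Kwan, Safavi and Wang \cite{KSW} obtained the sharp count above the $d$-degree threshold when $d\ge k/2$, and Gvozdi\'c \cite{Gv} studied the degree from which this count is valid in general.

If $k-\ell$ divides $k$, the constant $1/2$ in these theorems cannot be lowered, because a parity obstruction may exclude every Hamiltonian $\ell$-cycle. Our main result shows that, far below this threshold, one cycle is enough to guarantee the full count. It also requires only a $d$-degree condition.

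\begin{theorem}\label{thm:main}
Let $0\le\ell<d<k$ and $\frac{k-d}{k-\ell}<\delta\le1$, and let $n$ be sufficiently large and divisible by $k-\ell$. Let $H$ be a $k$-graph on $n$ vertices with $\delta_d(H)\ge\delta\binom{n-d}{k-d}$. If $H$ has a Hamiltonian $\ell$-cycle, then it has at least
\begin{equation}\label{eq:main}
e^{-n^{0.99}}\cdot\Psi_k(n,\ell)\cdot\delta^{\frac n{k-\ell}}
\end{equation}
Hamiltonian $\ell$-cycles.
\end{theorem}

For co-degrees, the condition $\delta>1/2$ of \cite{FHM} thus becomes $\delta>1/(k-\ell)$. The bound is best possible up to the subexponential factor, as the random $k$-graph with edge-probability $\delta+n^{-1/3}$ shows. The phenomenon does not extend to tight cycles: there are Hamiltonian $3$-graphs of co-degree $n/2-4$ with only $n^{3n/4+o(n)}$ tight Hamiltonian cycles (see Section \ref{sec:conc}).

In the following cases no cycle has to be given.

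\begin{theorem}\label{thm:uncond}
Let $\ell\ge0$, $\max\{\ell,1\}\le d<k$ and $1-d/k<\delta\le1$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\delta>1/2$, or
\item $d>\ell$ and $k-\ell$ does not divide $k$.
\end{enumerate}
If $n$ is sufficiently large and divisible by $k-\ell$, then the number of Hamiltonian $\ell$-cycles in any $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge\delta\binom{n-d}{k-d}$ is at least \eqref{eq:main}.
\end{theorem}

Taking $d=k-1$ in (i) recovers the bound \eqref{eq:random} of \cite{FHM,JX}. If $\ell\ge1$ and $k-\ell$ divides $k$, then $\ell\ge k/2$, so for every $d\ge\ell$ the only requirement is $\delta>1/2$. This is optimal.

Theorem \ref{thm:main} also gives the count at the exact threshold, without our knowing its value. Let $h_d(k,\ell,n)$ be the least minimum $d$-degree that forces a Hamiltonian $\ell$-cycle on $n$ vertices.

\begin{corollary}\label{cor:exact}
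Suppose that $k-\ell$ divides $k$ and $1\le k-d<(k-\ell)/2$. If $H$ has $n$ vertices and $\delta_d(H)=\delta\binom{n-d}{k-d}\ge h_d(k,\ell,n)$, then the number of Hamiltonian $\ell$-cycles in $H$ is at least \eqref{eq:random}.
\end{corollary}

\section{Proof outline}

We describe the proof of Theorem \ref{thm:main}, which has three steps.

$(i)$ We count almost spanning paths. The possible continuations of a path form a $(k-\ell)$-graph of large minimum degree. We show that such a hypergraph carries a distribution on its edges which has large entropy and uses all vertices almost equally often (Lemma \ref{lem:entropy}). Sampling from these distributions keeps the set of unused vertices random-like, and yields the right number of paths (Lemma \ref{lem:many}). Random walks were used for such counts in \cite{CK,JX}.

$(ii)$ We identify the divisibility constraints. We label the vertices by elements of a finite abelian group, and build a short path that can absorb any small set whose labels sum to zero (Lemmas \ref{lem:absorbers} and \ref{lem:abspath}). This step follows the absorbing method \cite{RRS}, with reachability classes and lattices as in \cite{LM,KKM,Han}.

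$(iii)$ We close each path into a cycle with the correct label sum. This is the main difficulty. Below the threshold, the ends of paths may fall into several components which communicate only through a few atypical edges. The one cycle that we are given could use such edges all along its length. We prove that, once a bounded set $Z$ is deleted, every passage between components can be undone by a short path (Lemma \ref{lem:undo}). Hence we can keep the given cycle near $Z$ and replace the rest of it freely (Lemma \ref{lem:skeleton}).

Under the hypotheses of Theorem \ref{thm:uncond} there is a single component and no divisibility constraint. This lets us use many shorter paths in step $(i)$, and so a weaker degree condition.

\section{Auxiliary results}

Throughout, we put
\[
t=k-\ell,\qquad j=k-d,\qquad s=\lceil k/t\rceil,
\]
and $H=(V,E)$ satisfies the degree condition of one of the two theorems. If $t\nmid k$, then Theorem \ref{thm:main} follows from Theorem \ref{thm:uncond}, so in Theorem \ref{thm:main} we assume that $t\mid k$.

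We regard $E$ as a symmetric subset of $V^k$, and call the elements of $V^t$ \emph{blocks}. A \emph{walk} is a sequence of $\ell+rt$ vertices, $r\ge0$, in which the entries in each \emph{window} $\{it+1,\dots,it+k\}$, $0\le i<r$, form an edge. Its \emph{ends} are its first and last $\ell$-tuples, which are empty if $\ell=0$. A \emph{path} is a walk without repeated vertices.

A \emph{Hamiltonian ordering} is a bijection $\ZZ_n\to V$ that maps all $n/t$ cyclic windows to edges. Every Hamiltonian $\ell$-cycle arises from the same number of these. It therefore suffices to find $e^{-n^{0.99}}n!\delta^{n/t}$ Hamiltonian orderings.

\subsection{Concentration and entropy}

We use the inequalities of Chernoff and Azuma, and the chain rule for the entropy $\Ent$. If $X$ takes at most $M$ values and $\mathcal E$ is an event, then
\begin{equation}\label{eq:cond}
\Ent(X)\le\log2+\Ent(X\mid\mathcal E)+\Pr[\overline{\mathcal E}]\log M.
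\end{equation}

\begin{remark}\label{rem:density}
Let $\mathcal F\subseteq V^m$ and $R\subseteq V$. Suppose that for every set $Y\subseteq V$ obtained from $\mathcal F$ by fixing all coordinates but one, the densities of $Y$ in $R$ and in $V$ differ by at most $\xi$. Replacing $V$ by $R$ one coordinate at a time shows that the densities of $\mathcal F$ in $R^m$ and in $V^m$ differ by at most $m\xi$.
\end{remark}

The next lemma is related to the entropy bounds for fractional matchings in \cite{CK,KSW,Gv}.

\begin{lemma}\label{lem:entropy}
Let $1\le j<r$ and $\delta\ge j/r$. Let $F$ be an $r$-graph on $N$ vertices, $N$ large, in which every $(r-j)$-tuple of distinct vertices extends to an ordered edge in at least $\delta N^j$ ways. Then there is a random ordered edge $X$, with distribution invariant under permuting coordinates, such that
\begin{enumerate}[label=(\roman*)]
\item each coordinate of $X$ is within total variation distance $O(1/N)$ of uniform;
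\item $\Pr[X=x]=O(N^{-r})$ for all $x$;
\item $\Ent(X)\ge\log(\delta N^r)-O(1/N)$.
\end{enumerate}
The implied constants depend only on $r$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of functions $p\colon V(F)\to[0,r]$ with average $1$. Given $p\in\Delta$, draw $r-j$ vertices independently, each equal to $v$ with probability $p(v)/N$. If they are distinct, append a uniformly random extension to an edge. Otherwise, append a uniformly random $j$-tuple. Each appended vertex equals $v$ with some probability $q_p(v)/N$, where $q_p\le1/\delta\le r/j$. So
\[
p\longmapsto\frac{r-jq_p}{r-j}
\]
is a continuous map from $\Delta$ to itself. By Brouwer's theorem it has a fixed point $p$.

Run the experiment with this $p$, and permute the $r$ entries at random to obtain $X'$. Since $(r-j)p+jq_p=r$, each coordinate of $X'$ is uniform. Write $\bar p(x)$ for the mean of $p(x_1),\dots,p(x_r)$. By Maclaurin's inequality,
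\[
\Pr[X'=x]\le\frac1{\delta N^r}\binom r{r-j}^{-1}\sum_{|I|=r-j}\ \prod_{i\in I}p(x_i)\le\frac{\bar p(x)^{r-j}}{\delta N^r}.
\]
With probability $1-O(1/N)$, $X'$ is an edge. Let $X$ be $X'$ conditioned on this event. Then (i) and (ii) hold. Also $\mathbb E\,\bar p(X)\le1+O(1/N)$, so $\mathbb E\log\bar p(X)\le O(1/N)$ by Jensen's inequality. This gives (iii).
\end{proof}

\subsection{Constructing many almost spanning paths}

\begin{lemma}\label{lem:many}
Let $U\subseteq V$ satisfy $|V\setminus U|=O(n^{0.98})$. In each of the following cases there are at least $n!\delta^{n/t}\exp(-O(n^{0.985}))$ sequences $Q$ of distinct vertices of $U$, all of the same length, which miss at most $n^{0.96}$ vertices of $U$ and have the stated property.
\begin{enumerate}[label=(\alph*)]
\item If $\delta>j/t$ and $u$ is a given $\ell$-tuple of distinct vertices outside $U$, then $uQ$ is a path.
\item If $\delta>j/k$, then $Q$ is a concatenation of at most $n^{0.96}$ paths.
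\end{enumerate}
\end{lemma}

\begin{proof}
Call $R\subseteq V$ \emph{typical} if the neighbourhood $Y$ of every $(k-1)$-set satisfies
\[
\bigl||Y\cap R|/|R|-|Y|/n\bigr|\le n^{-0.015}.
\]
By Remark \ref{rem:density}, every $d$-set then has at least $\delta'|R|^j$ ordered extensions in $R$, where $\delta'=\delta-O(n^{-0.015})$.

Start with $R=U$. While $R$ is typical and $|R|>n^{0.96}$, we choose a random sequence of $m$ distinct vertices of $R$, append it to $Q$, and delete it from $R$. Given the past, each of its entries will be within total variation distance $O(n^{-0.4})$ of uniform on $R$, and its entropy will be at least
\begin{equation}\label{eq:step}
m\bigl(\log|R|+t^{-1}\log\delta-O(n^{-0.015})\bigr).
\end{equation}

In case (a), take $m=t$, and apply Lemma \ref{lem:entropy} with $r=t$ to the $t$-graph of blocks in $R$ that extend the current path.

In case (b), take $m\equiv\ell\pmod t$ with $n^{0.04}\le m<n^{0.04}+t$, and let $X$ be given by Lemma \ref{lem:entropy} for $H[R]$. Generate a walk on $m$ vertices as follows. Start with a copy of $X$, and choose each further block according to the law of the last $t$ entries of $X$, given that its first $\ell$ entries are the current end. By symmetry, every window is distributed as $X$. Each further block therefore contributes entropy at least
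\[
\Ent(X)-\ell\log|R|\ge\log(\delta'|R|^t)-O(1/|R|).
\]
The ends that have probability less than $|R|^{-\ell-1/2}$ carry total probability at most $|R|^{-1/2}$. From any other end, the next block contains a given vertex with probability $O(|R|^{-1/2})$, by Lemma \ref{lem:entropy}(ii). So the walk repeats a vertex with probability $O(m^2|R|^{-1/2})=O(n^{-0.4})$. We condition on there being no repetition. By \eqref{eq:cond} this costs $O(1)$ in entropy, and both requirements hold.

Fix $Y$, and let $f=|Y\cap R|/|R|$. Initially $f=|Y|/n+O(n^{-0.02})$. A step that deletes $b$ vertices of $Y$ changes $f$ by $(mf-b)/(|R|-m)$. The conditional expectations of these changes sum to $O(n^{-0.4}\log n)$. The squares of their deterministic bounds sum to $O(n^{-0.9})$. By Azuma's inequality and a union bound, $R$ stays typical with probability at least $1-n^{-10}$.

Summing \eqref{eq:step}, we see that the outcome of the process has entropy at least
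\[
\log n!+(n/t)\log\delta-O(n^{0.985}).
\]
By \eqref{eq:cond}, the same bound holds conditioned on $R$ staying typical. This bounds the logarithm of the number of successful outcomes.
\end{proof}

\subsection{Components of the random walk}

To avoid a long hierarchy of constants, we pass to a limit. Take a sequence of $k$-graphs satisfying our degree condition, with $n\to\infty$. Fix a non-principal ultrafilter, to which ``almost all $n$'' refers. Until Section \ref{sec:proof}, $H=(V,E)$ denotes the ultraproduct.

An \emph{internal} subset of $V^m$ is one given by a sequence of sets of $m$-tuples, and its measure is the limit of their densities. This extends to an atomless probability measure on $V^m$. A finite set or path in the limit corresponds to a sequence of bounded size. We use the following standard facts; see \cite{ES} for the framework.
\begin{enumerate}[label=(F\arabic*)]
\item Every measurable set differs from an internal set by a null set, and Fubini's theorem holds.
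\item If countably many internal sets cover an internal set, then finitely many of them do.
\item If $X\subseteq V^r$ has measure $\alpha$, consider the tuples $(x_{ib})_{i\le r,\,b\le m}$ with $(x_{1b_1},\dots,x_{rb_r})\in X$ for all $b_1,\dots,b_r$. By H\"older's inequality, these \emph{blow-ups} have measure at least $\alpha^{m^r}$.
\end{enumerate}
We use (F2) to make constants uniform. Suppose that each member of an internal set has a non-null, internally defined family of tuples of some length. Then there are $L$ and $c>0$ such that, for almost all $n$, each member has at least $cn^m$ such tuples of some length $m\le L$.

A family of paths with some prescribed vertices is \emph{non-null} if the tuples of its other vertices form a non-null set. Such a family has members whose other vertices avoid any given finite set. Note that for any set of at most $d$ vertices, the extensions to an edge have measure at least $\delta$.

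Let $\Gamma$ be a finite abelian group and let $\iota\colon V\to\Gamma$ be internal. We extend $\iota$ additively to tuples and to internal sets. A \emph{state} is a pair $(u,g)$, where $u$ is an $\ell$-tuple of distinct vertices and $g\in\Gamma$. A walk $uQ$ with last end $u'$ \emph{leads} from $(u,g)$ to $(u',g+\iota(Q))$.

The \emph{forward walk} on states repeatedly appends a uniformly random block that forms an edge with the current end. The \emph{backward walk} prepends one, moving to the state from which the new edge leads to the current state. Since $E$ is symmetric, both walks preserve the measure in which $u$ is weighted by its degree and $g$ is uniform, and each is the time reversal of the other. This measure has the same null sets as the uniform one.

A set of states is \emph{closed} if, from almost all of its points, the forward walk almost surely stays in it. By invariance of the measure, the complement of a closed set is closed, and the backward walk has the same closed sets. After $s$ steps from any state, either walk has density at most $|\Gamma|\delta^{-s}$. So non-null closed sets have measure bounded below, and the states split into finitely many minimal ones. We take these to be internal and call them \emph{$\Gamma$-components}. When $\Gamma$ is trivial, we call them \emph{components}.

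For a state $x$, let $\Out(x)$ be the set of $\Gamma$-components in which the forward walk from $x$ lies with positive probability after $s$ steps. Any later time gives the same set. Define $\In(x)$ in the same way, using the backward walk. For almost every $x$, both sets consist of the $\Gamma$-component containing $x$.

\begin{lemma}\label{lem:connect}
If $x,x'$ are states with disjoint tuples and $\Out(x)\cap\In(x')\ne\emptyset$, then a non-null family of paths leads from $x$ to $x'$.
\end{lemma}

\begin{proof}
Let $C\in\Out(x)\cap\In(x')$. The $s$-step forward density from $x$ is positive on a non-null set $X\subseteq C$, and the $s$-step backward density from $x'$ is positive on a non-null set $X'\subseteq C$. Let $P$ be the transition operator of the forward walk. By the mean ergodic theorem, the averages of $P^r\mathbf 1_{X'}$ converge in $L^2$ to the projection of $\mathbf 1_{X'}$ onto the invariant functions. This projection is a positive constant on $C$. So, for some $r$, the walk goes from $X$ to $X'$ in $r$ steps with positive probability. We concatenate the three pieces, and note that almost all the resulting walks are paths.
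\end{proof}

\begin{lemma}\label{lem:one}
Under the hypotheses of Theorem \ref{thm:uncond} there is only one component.
\end{lemma}

\begin{proof}
If $\delta>1/2$, then any two ends are extended by a non-null set of common blocks. Iterating, they have a non-null set of common continuations by $s$ blocks, after which the two walks have the same end. So two non-null closed sets must meet in a non-null set.

Now let $t\nmid k$ and $d>\ell$, and let $X\subseteq V^\ell$ be closed. For almost every edge $e$, the indicator $\mathbf 1_X$ takes the same value $\phi(e)$ on the first and on the last $\ell$ entries of $e$. So $\phi$ is almost everywhere invariant under permuting the last $t$ entries, and under rotating $e$ by $t$ places. As $\gcd(k,t)<t$, these operations generate all adjacent transpositions. Hence $\mathbf 1_X$ is constant on the $\ell$-tuples inside almost every edge. Every $(\ell+1)$-set lies in a non-null set of edges, so $\mathbf 1_X$ is almost surely unchanged when one coordinate is resampled. It is therefore constant almost everywhere.
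\end{proof}

\subsection{Undoing a passage between components}

Fix $\Gamma$ and $\iota$, and let $C,C'$ be $\Gamma$-components. A \emph{bridge} from $C$ to $C'$ is a finite path, possibly without edges, that leads from a state $x$ with $C\in\In(x)$ to a state $x'$ with $C'\in\Out(x')$. We write $C\to C'$ if every finite set of vertices is avoided by some such bridge.

This relation is reflexive. It is transitive because Lemma \ref{lem:connect} joins two disjoint bridges. So it partitions the $\Gamma$-components into \emph{classes} of mutually related ones, and partially orders the classes.

For each of the finitely many pairs with $C\not\to C'$, choose a finite set meeting all bridges from $C$ to $C'$. Let $Z$ be the union of these sets. Then
\begin{equation}\label{eq:Z}
\text{if some bridge from $C$ to $C'$ avoids $Z$, then $C\to C'$.}
\end{equation}
Call a state $x$ \emph{coherent} if $\In(x)\cup\Out(x)$ lies in a single class. In that case we denote the class by $\chi(x)$. The following lemma is the key to Theorem \ref{thm:main}. It concerns every state and every edge outside $Z$, however atypical.

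\begin{lemma}\label{lem:undo}
Every state whose tuple avoids $Z$ is coherent. The function $\chi$ on these states is internal, and it is constant along every internal walk in $H-Z$.
\end{lemma}

\begin{proof}
We prove the following by induction on $|T|\le\ell$: for every $T\subseteq V\setminus Z$, almost every state whose tuple contains $T$ is coherent. Here ``almost every'' refers to the other $\ell-|T|$ vertices, so the case $|T|=\ell$ gives the first assertion. The case $T=\emptyset$ was noted before Lemma \ref{lem:connect}.

Let $T\ne\emptyset$. Choose $e_0$ uniformly among the ordered edges containing $T$, and choose $g_0\in\Gamma$ uniformly. To obtain $e_{i+1}$ from $e_i$, move the first $t$ entries to the end. Then resample those of them that are not in $T$, uniformly subject to obtaining an edge. Let $g_{i+1}$ be $g_i$ plus the sum of $\iota$ over the last $t$ entries of $e_{i+1}$. This Markov chain preserves the uniform measure, so it extends to a stationary chain with negative times as well. We only use finitely many of its steps.

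Let $u_i$ consist of the last $\ell$ entries of $e_i$, and put $x_i=(u_i,g_i)$. The edge $e_{i+1}$ leads from $x_i$ to $x_{i+1}$. Call the time $i$ \emph{broken} if $u_i$ misses a vertex of $T$. Among any $s$ consecutive times one is broken. At a broken time, the entries of $u_i$ outside $T$ have a bounded density, so $x_i$ is almost surely coherent by induction.

Let $i<i'$ be consecutive broken times. The edges $e_{i+1},\dots,e_{i'}$ form a walk from $x_i$ to $x_{i'}$. Its first new block contains the vertices of $T$ missing from $u_i$, and all its other new vertices are freshly sampled. So it is almost surely a path avoiding $Z$. By \eqref{eq:Z}, $\chi(x_i)\to\chi(x_{i'})$.

Let $\kappa_i$ be the value of $\chi$ at the first broken time not before $i$. Then $\kappa_i\to\kappa_{i+1}$ almost surely. These two variables have the same distribution on a finite partially ordered set, so they are almost surely equal.

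Now condition on $x_0$, with $T$ contained in $u_0$. Up to the next broken time, the chain is the forward walk from $x_0$. Back to the previous broken time, it is the backward walk from $x_0$. These two walks are conditionally independent. For almost every $x_0$, the values of $\chi$ at the two broken times are thus independent and almost surely equal, and so they equal a constant $\kappa$. Continuing both walks, we get $\Out(x_0)\cup\In(x_0)\subseteq\kappa$. The law of $x_0$ has positive density on the states whose tuple contains $T$, so the induction is complete.

Next, let an edge avoiding $Z$ lead from $x_0$ to $x_1$. Its successive rotations by $t$ places lead from $x_1$ to $x_2$, from $x_2$ to $x_3$, and so on. As $\Gamma$ is finite, this sequence of states returns to $x_0$. By \eqref{eq:Z} we have $\chi(x_i)\to\chi(x_{i+1})$ for all $i$, so $\chi(x_0)=\chi(x_1)$.

Finally, $\chi(x)$ is the class in which more than half of the probability of the $s$-step forward walk lies, which is an internal condition. So, for almost all $n$, every edge avoiding $Z$ preserves $\chi$. The same then holds for walks of any length.
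\end{proof}

Let $x,x'$ be states with disjoint tuples avoiding $Z$, and suppose that $\chi(x)=\chi(x')$. Choose $C\in\Out(x)$ and $C'\in\In(x')$, so that $C\to C'$. Two applications of Lemma \ref{lem:connect} show that
\begin{equation}\label{eq:reroute}
\parbox{0.8\textwidth}{every bridge from $C$ to $C'$ that avoids the two tuples lies on a non-null family of paths leading from $x$ to $x'$.}
\end{equation}

The next lemma is the only place where we use the given cycle.

\begin{lemma}\label{lem:skeleton}
Suppose that every $k$-graph in the sequence has a Hamiltonian $\ell$-cycle. Then there is a finite path $S$ that contains $Z$, has ends avoiding $Z$, and leads from a state $(u_0,0)$ to a state $x_1$ with $\chi(x_1)=\chi(u_0,\iota(V))$.
\end{lemma}

\begin{proof}
Take an internal Hamiltonian $\ell$-cycle, and group together the vertices of $Z$ that are at finite distance along it. This gives disjoint finite subpaths $S_1,\dots,S_m$, in cyclic order, which cover $Z$ and whose ends avoid $Z$. If $Z$ is empty, let $S_1$ be one edge. Let $u_0$ be the first end of $S_1$. Going once around the cycle leads from $(u_0,0)$ to $(u_0,\iota(V))$.

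Each of the $m$ stretches between consecutive subpaths avoids $Z$, so it joins two states with the same value of $\chi$. By \eqref{eq:reroute}, we may replace the first $m-1$ stretches, one at a time, by finite paths that lead between the same states and are otherwise disjoint from everything chosen before. Together with $S_1,\dots,S_m$ they form $S$. The last stretch shows that $\chi(x_1)=\chi(u_0,\iota(V))$.
\end{proof}

\subsection{Absorbing the remaining vertices}

For a set $T$ of vertices, a \emph{$T$-absorber} is a path $P$, disjoint from $T$, such that some path with the same ends has vertex set $V(P)\cup T$.

\begin{lemma}\label{lem:absorbers}
For every component $C$ there are a finite abelian group $\Gamma_C$ and an internal map $\iota_C\colon V\to\Gamma_C$ such that every non-empty finite set $T$ with $\iota_C(T)=0$ has a non-null family of $T$-absorbers with ends in $C$. Under the hypotheses of Theorem \ref{thm:uncond}, we may take $\Gamma_C=\ZZ_t$ and $\iota_C\equiv1$.
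\end{lemma}

\begin{proof}
\emph{Step 1: swapping vertices.}
A \emph{context} for $v$ is a sequence with a hole in position $k$ that becomes a walk with $s$ edges, and with both ends in $C$, when $v$ is put in the hole. Position $k$ lies in all $s$ windows and in neither end.

The contexts for any vertex $v$ have measure at least some constant $c>0$. If there is one component, this follows from (F3) applied to the $(k-1)$-tuples that form an edge with $v$, by listing the classes of a blow-up periodically. Otherwise $t\mid k$ and $d>\ell$. We then use only the $(k-1)$-tuples whose first $\ell$ entries lie in $C$. Their measure is at least $\delta$ times that of $C$, and both ends of the resulting walk lie in $C$.

Write $v\sim v'$ if $v$ and $v'$ have a non-null set of common contexts. Call $X\subseteq V$ \emph{isolated} if the related pairs in $X\times(V\setminus X)$ form a null set. There are at most $1/c$ disjoint non-null isolated sets, since typical vertices from different ones have almost disjoint sets of contexts. So $V$ splits into finitely many minimal isolated sets $V_1,\dots,V_b$. We take these to be internal and call them \emph{parts}. By the same bound, and since the measure is atomless, almost every vertex is related to a non-null set of vertices.

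For such a vertex $v$, the set of vertices joined to $v$ by a non-null family of $\sim$-chains is isolated and non-null. Thus almost every pair $v,v'$ in the same part is joined by a non-null family of chains $v=v_0\sim\dots\sim v_r=v'$. Choose a common context for each consecutive pair. The holes can then be filled either with $v_1,\dots,v_r$ or with $v_0,\dots,v_{r-1}$. We call this structure a \emph{swapper} for $v$ and $v'$.

\emph{Step 2: the lattice.}
The \emph{index} of a path is the vector in $\ZZ^b$ that counts its vertices in each part, the ends excluded. Consider the differences $a-a'$ with the following property: for a non-null set of pairs of ends in $C$, there are non-null families of paths with these ends of index $a$, and also of index $a'$. Let $\Lambda$ be the group that they generate, and put $\Gamma_C=\ZZ^b/\Lambda$.

We first show that $\Gamma_C$ is finite under the hypotheses of Theorem \ref{thm:main}. Let $y\in\mathbb R^b$ be orthogonal to $\Lambda$, and view it as a function on $V$. Take any non-null set of edges that begin in $C$ and have each coordinate in a fixed part. Its blow-ups contain periodic paths with the same ends that differ by one period. Hence $y$ sums to zero on almost every edge that begins in $C$.

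So, for a typical $u\in C$, the sum of $y$ is the same on almost all blocks extending $u$. Subtract a constant from $y$ to obtain a function $z$ for which this sum is zero. Let $z_-$, $z_+$ and $\bar z$ be the minimum, maximum and mean of $z$. Choose $t-j$ typical vertices on which $z=z_-$. The $j$-tuples that complete them to a block extending $u$ have measure at least $\delta$, and on almost all of them the non-negative function $z-z_-$ sums to $-tz_-$. Therefore
\[
-\delta tz_-\le j(\bar z-z_-),\qquad\text{and symmetrically}\qquad\delta tz_+\le j(z_+-\bar z).
\]
Adding these gives $(\delta t-j)(z_+-z_-)\le0$. So $y$ is constant, and hence zero. Thus $\Lambda$ has full rank.

Under the hypotheses of Theorem \ref{thm:uncond}, we claim that $\Lambda$ consists of all vectors whose coordinate sum is divisible by $t$. It clearly contains no others.

If $\delta>1/2$, then any two vertices form edges with a non-null set of common $(k-1)$-tuples, so $b=1$ by (F3). The two ends of an edge have a non-null set of common continuations by $s$ blocks. This gives paths with the same ends and with $s$ and $s+1$ edges, as required.

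Suppose instead that $t\nmid k$ and $d>\ell$, so that $d\ge2$. We reorder paths inside blow-ups, as in \cite{KMO}. Choose a non-null set of edges with each coordinate in a fixed part, where the first two parts are arbitrary. By (F3), any two long words over $\{1,\dots,k\}$ that have the same ends, and in which every window is a permutation, yield an element of $\Lambda$.

Start with the periodic word $12\cdots k12\cdots k\cdots$. If no window ends at position $m$, we may interchange the letters in positions $m+ik$ and $m+1+ik$ for all $i\ge0$, and every window remains a permutation. Windows cannot end at both $m$ and $m+k$. So, working at places far apart, we can apply any sequence of transpositions of cyclically adjacent letters to the period. In particular we can reach any arrangement, which gives two words with the same ends whose lengths differ by $t$. We can also move the letter $1$ to the right $k-1$ times, and then the letter $2$ to the left $k-1$ times. This shifts all later occurrences of $1$ by $k$ and those of $2$ by $-k$, and leaves the other letters in place. So a long initial segment has the same ends as before, with one $1$ fewer and one $2$ more. Thus $\Lambda$ contains all differences of unit vectors and a vector with sum $t$, which proves the claim.

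\emph{Step 3: the absorbers.}
Let $v$ be any vertex. By Step 1 and Lemma \ref{lem:connect}, there is a non-null family of pairs $(P,P')$ of paths with the same ends in $C$, otherwise disjoint, where $P'$ is a context filled with $v$. Passing to a subfamily, we may assume that the index of $P$ minus the index of $P'$, with $v$ not counted, is a fixed vector $a_v$. By (F2), we may choose $v\mapsto a_v$ to be internal and to take finitely many values. Put $\iota_C(v)=a_v+\Lambda$. The coordinate sum of $a_v$ is $1$ modulo $t$, which gives the last assertion of the lemma.

Suppose that $\iota_C(T)=0$. Choose such a pair $(P,P')$ for each $v\in T$. Write $-\sum_{v\in T}a_v$ as a sum of generators of $\Lambda$, and for each summand choose a further pair $(P,P')$ with that difference of indices. The interior vertices of the paths $P$ can now be matched, part by part, with the interior vertices of the paths $P'$ that are not in $T$. Choose a swapper for each matched pair. Finally, join the paths $P$ and all the contexts into one path using Lemma \ref{lem:connect}, with each swapper holding its vertex from a path $P'$.

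Replacing every $P$ by $P'$ and switching every swapper adds exactly $T$ to the vertex set, so this path is a $T$-absorber. For almost all earlier choices, each choice ranges over a non-null set. There are only countably many possible lengths, so by Fubini's theorem we obtain a non-null family of one fixed length.
\end{proof}

\begin{lemma}\label{lem:abspath}
Let $u$ be an $\ell$-tuple of distinct vertices, let $C\in\Out(u)$ be a component, and let $Y\subseteq V$ be finite. For almost all $n$, there is a path $A$ on $O(n^{0.98})$ vertices that starts with $u$, otherwise avoids $Y$, and is an $X$-absorber for every set $X$ outside $A$ with $|X|\le2n^{0.97}$ and $\iota_C(X)=0$.
\end{lemma}

\begin{proof}
Let $C^*$ be the internal set of tuples from which both the forward and the backward walk lie in $C$ after $s$ steps with probability at least $1/2$. It differs from $C$ by a null set. By Lemmas \ref{lem:connect} and \ref{lem:absorbers} and by (F2), there are $L$ and $c>0$ such that the following hold for almost all $n$.
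\begin{itemize}
\item Every tuple in $C^*\cup\{u\}$ is joined to every disjoint tuple in $C^*$ by at least $cn^m$ paths with $m$ further vertices, for some $m\le L$.
\item Every non-empty $T$ with $|T|\le|\Gamma_C|$ and $\iota_C(T)=0$ has at least $cn^m$ absorbers on $m$ vertices with ends in $C^*$, for some $m\le L$.
\end{itemize}
For each $1\le m\le L$, select every path on $m$ vertices with ends in $C^*$ independently with probability $n^{0.98-m}$. By the inequalities of Chernoff and Markov, with positive probability we select $O(n^{0.98})$ paths, there are $O(n^{0.96})$ intersecting pairs, and each $T$ as above gets at least $cn^{0.98}/2$ absorbers. Discard the paths that meet another one, and then those that meet $u$ or $Y$. Join $u$ and the remaining paths greedily to form $A$.

Any $X$ as in the statement splits into zero-sum sets of size at most $|\Gamma_C|$. We absorb these one at a time, using different absorbers.
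\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there are counterexamples with $n\to\infty$, and pass to their limit. Let $\Gamma$ be the product of the groups $\Gamma_C$ over all components, and let $\iota=(\iota_C)_C$. Take $Z$ and $\chi$ as in Lemma \ref{lem:undo}, and $S$, $u_0$, $x_1$ as in Lemma \ref{lem:skeleton}. Put $x^*=(u_0,\iota(V))$.

For every pair of $\Gamma$-components with $C\to C'$, fix a bridge disjoint from $S$. Let $Z'$ be the finite set of vertices on these bridges. By \eqref{eq:reroute} and (F2), there are $L$ and $c>0$ such that the following holds for almost all $n$. If $\chi(x)=\chi(x^*)$ and the tuple of $x$ avoids $V(S)\cup Z'$, then for some $m\le L$, at least $cn^m$ choices of $m$ further vertices complete one of the fixed bridges to a path leading from $x$ to $x^*$.

From now on we work in one of the finite $k$-graphs. By Lemma \ref{lem:abspath}, we extend $S$ by an absorbing path $A$ that avoids $Z'$. Choose a random set $W$ of $\lfloor n^{0.97}\rfloor$ vertices outside $S$, $A$ and $Z'$. By Chernoff's inequality and Remark \ref{rem:density}, we may fix $W$ so that each of the families of $m$-tuples above, and the family of extensions of each $d$-set, keeps at least half of its density in $W$. Each family therefore still has members in $W$ after any $O(n^{0.96})$ vertices have been used.

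Let $U$ consist of all other vertices, and let $u$ be the last end of $A$. Let $Q$ be one of the sequences given by Lemma \ref{lem:many}(a). We complete the path formed by $S$, $A$ and $Q$ as follows.
\begin{enumerate}[label=(\arabic*)]
\item For each vertex $v\in U$ missed by $Q$, append a block consisting of $v$ and $t-1$ unused vertices of $W$. This is possible because $d\ge\ell+1$.
\item The path now leads from $(u_0,0)$ to some state $x$. Its part after $S$ avoids $Z$, so Lemma \ref{lem:undo} gives $\chi(x)=\chi(x_1)=\chi(x^*)$. Close it to a cycle by a path from $x$ to $x^*$ that uses a fixed bridge and unused vertices of $W$.
\item The sum of $\iota$ over this cycle is $\iota(V)$. So the set $X\subseteq W\cup Z'$ of uncovered vertices has $\iota(X)=0$, and we absorb it into $A$.
\end{enumerate}
Reading the resulting cycle from $u$ gives a Hamiltonian ordering whose subsequence of vertices in $U$ begins with $Q$. Distinct sequences $Q$ therefore give distinct orderings. So there are at least $n!\delta^{n/t}\exp(-O(n^{0.985}))$ of them, a contradiction.
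\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Again take a sequence of counterexamples. By Lemmas \ref{lem:connect} and \ref{lem:one} and by (F2), any two disjoint ends are joined by at least $cn^m$ paths with $m$ further vertices, for some $m\le L$. By Lemmas \ref{lem:absorbers} and \ref{lem:abspath}, some path $A$ on $O(n^{0.98})$ vertices absorbs every set of at most $2n^{0.97}$ vertices whose size is divisible by $t$.

As before, reserve a set $W$ of $\lfloor n^{0.97}\rfloor$ vertices outside $A$ in which these connecting families, and the extensions of each vertex to an edge, keep at least half of their density. Let $U=V\setminus(V(A)\cup W)$, and take $Q$ from Lemma \ref{lem:many}(b). Put each vertex of $U$ missed by $Q$ in an edge with $k-1$ unused vertices of $W$. Using $W$, join $A$, the paths of $Q$, and these edges into a cycle, in this order. This takes $O(n^{0.96})$ vertices of $W$. The number of uncovered vertices is divisible by $t$, so $A$ absorbs them. Distinct sequences $Q$ again give distinct Hamiltonian orderings, a contradiction.
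\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
We recall the parity construction. Fix a set $X$ of odd size within $1$ of $n/2$, and take all $k$-sets that meet $X$ with a prescribed parity. This $k$-graph has co-degree $n/2-O(1)$. Along a Hamiltonian $\ell$-cycle, the parities with which the blocks meet $X$ repeat with period $g=\gcd(s,n/t)$. If $s/g$ is even, then every edge of the cycle meets $X$ evenly, and we prescribe odd parity. If $s/g$ is odd, we prescribe even parity, which would force $|X|$ to be even. In both cases there is no cycle.

Hence $\delta\ge1/2-o(1)$, while $j/t<1/2$. The definition of $h_d(k,\ell,n)$ supplies one cycle in $H$. We apply Theorem \ref{thm:main} with $\delta$ rounded down to a multiple of an arbitrarily small constant.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

Our count is optimal up to the subexponential factor, but we do not know the optimal range of $\delta$ in Theorem \ref{thm:main}. The following three examples limit what can be true.

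\paragraph{Small degrees.}
Let $\alpha<1/(st)$. Take all $k$-sets meeting a set of size $\alpha n$, and add one Hamiltonian $\ell$-cycle. A vertex lies in at most $s$ edges of any $\ell$-cycle, so every Hamiltonian $\ell$-cycle uses $\Omega(n)$ of the added edges. There are thus only $n^{-\Omega(n)}\Psi_k(n,\ell)$ of them. The conclusion of Theorem \ref{thm:main} therefore fails when $\delta<1-(1-1/(st))^j$, and its degree condition is within a factor $2s$ of the truth. For co-degrees and $t\mid k$, the conclusion fails for all $\delta<1/k$.

\paragraph{Tight cycles.}
The next example is in the spirit of the constructions of Garbe and Mycroft \cite{GM}. Let $4\mid n$, split the vertices into halves $X$ and $Y$, and fix a perfect matching $M$ on $X$. Take as edges all triples with exactly one vertex in $X$, all triples formed by a pair of $M$ and a vertex of $Y$, and all triples inside $X$ that contain no pair of $M$. The minimum co-degree is $n/2-4$. Alternating pairs of $M$ with pairs from $Y$ gives a tight Hamiltonian cycle.

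An edge inside $X$ shares a pair only with other edges inside $X$, so no tight Hamiltonian cycle uses one. Counting incidences with $X$, we see that $n/2$ edges of any such cycle contain a pair of $M$. So every pair of $M$ is consecutive on the cycle, which leaves at most $2^{n/4}(3n/4)!$ cycles.

\paragraph{Co-degree above $n/k$ is not enough.}
The first example suggests that $\delta>1/k$ might suffice for co-degrees whenever $\ell<k-1$. This is false.

Let $m$ be a large even integer and let $s>m$ be prime. Put $k=3s$, $\ell=k-3$ and $n=3mN/2$, where $s\nmid N$. Label the vertices by elements of $\ZZ_m$, using each non-zero label $N$ times and the label $0$ exactly $n/3+N$ times. The edges are the $k$-sets with label sum $s$. The minimum co-degree is $\beta n-O(1)$, where $\beta=2/(3m)$.

In a Hamiltonian $\ell$-cycle, blocks at distance $s$ have equal sums. Since $s$ is coprime to $n/3$ and to $m$, every block has sum $1$. Give the labels $0$ and $1$ the weights $0$ and $2$, and give all other labels weight $1$. Every block then has weight at least $2$, while the total weight is $2n/3$. So every block has labels $\{0,x,1-x\}$ for some $x$. Using $N$ blocks of each of these $m/2$ types does give a cycle. However, the proportion of orderings that are Hamiltonian is at most
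\[
\frac{(3m)^{n/3}\,(n/3+N)!\,(N!)^{m-1}}{n!}=\bigl((2/3+\varepsilon_m)\beta\bigr)^{n/3}e^{o(n)},
\]
where $\varepsilon_m\to0$ as $m\to\infty$. For a fixed large $m$, the bound \eqref{eq:random} therefore fails with $\delta=0.9\beta$, however large $s$ is. In particular, the condition in Theorem \ref{thm:main} cannot be replaced by one that tends to zero with $k$ alone.

\begin{question}
Suppose that $k-\ell\ge2$ divides $k$. What is the least $\delta_0$ such that, for all $\delta>\delta_0$, every $k$-graph of co-degree at least $\delta n$ with one Hamiltonian $\ell$-cycle has at least \eqref{eq:random} of them?
\end{question}

We have shown that $1/k\le\delta_0\le1/(k-\ell)$, and that the first inequality can be strict. We do not know whether $\delta_0<1/2$ when $k-\ell=2$. It would also be interesting to treat minimum $d$-degree with $d<\ell$. In that range a path may have no continuation at all, and our argument does not apply.

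\end{document}
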